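\documentclass[oneside, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}

\title{Convexity and the Asymptotics of Map Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ercolani, Lega, and Tippings showed that two asymptotic expansions of the recurrence coefficients of orthogonal polynomials, the genus expansion and the center manifold expansion, are equivalent. As a result, finitely many coefficients of the second determine the generating function for 2-legged $2\nu$-valent maps of any given genus. Their proof starts from a Riemann-Hilbert analysis for one expansion and from the asymptotic theory of nonlinear recurrences for the other. We give a short proof, for every $\nu\ge2$, that needs neither. Freud's equation is the gradient equation of a convex function, and this forces any approximate solution to stay close to the true one. The existence of both expansions and their equivalence follow from this single estimate.
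\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper uses an elementary convexity argument to justify a method for counting graphs on surfaces. A \textit{$g$-map} is a connected graph drawn without crossings on a closed oriented surface of genus $g$, so that every face is a disc. The maps of interest here have two vertices of valence one, called \textit{legs}, and any number of vertices of a fixed even valence $2\nu\ge4$. Their counts in genus $g$ are collected in a generating function $z_g$, and the problem is to find $z_g$ in closed form.

Map enumeration began with Tutte \cite{Tu}. Bessis, Itzykson, and Zuber \cite{BIZ} tied it to the recurrence coefficients $x_n$ of orthogonal polynomials with an exponential weight, which satisfy a nonlinear difference equation studied by Freud \cite{Fr}. These coefficients have two classical expansions as $n\to\infty$. When the weight varies with $n$, one obtains the \textit{genus expansion}, whose terms are the $z_g$. It was established by Riemann-Hilbert methods in \cite{EM,BI,EMP}; its uniformity in the coupling constant and the rational form of the $z_g$ are treated in \cite{Er}. When the weight is fixed, one obtains an expansion in powers of $n^{-1/\nu}$ \cite{MNZ,BMN}, called the \textit{center manifold expansion} after its dynamical interpretation in \cite{ELT22}. The main theorem of Ercolani, Lega, and Tippings \cite[Theorems 3.7 and C.2]{ELT23}, reviewed in \cite{ELT23b}, says that the two expansions agree term by term. They prove it by taking both from the literature and moving each, with its error bound, into a common range of parameters. Recent work continues to draw on the same two sources: \cite{BGH} takes the existence of the first expansion from Riemann-Hilbert analysis, and \cite{CFJ} obtains an expansion of the second kind from \cite{BMN}.

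The proof given here assumes neither expansion. It has two steps. Taylor's formula produces approximate solutions of Freud's equation, and a geometric series for the inverse of a positive definite band matrix shows that they are close to $x_n$. The resulting estimate holds for all values of the parameters at once, and the two expansions are two readings of it. No outside result is used beyond the three-term recurrence for orthogonal polynomials.

Both steps have precedents. The formal solution of Freud's equation goes back to \cite{BIZ}, and the reflection symmetry that removes its odd orders is used in \cite{BI}; see also \cite{GL}. The closest earlier idea is due to Magnus \cite{Ma85,Ma86}, who proved Freud's conjecture on the leading behavior of $x_n$ from the positive definiteness of the Jacobian of Freud's equations. Damelin \cite{Da} later obtained error terms by that method. The decay of inverses of positive definite band matrices is classical \cite{DMS}. Large $n$ expansions for matrix models have also been obtained without Riemann-Hilbert analysis, from string or loop equations together with convergence to the equilibrium measure \cite{APS,Sh,BG}. Our contribution is to run Magnus's positivity argument to all orders and uniformly in the coupling constant, starting from crude bounds only, so that no matching of expansions remains to be done.

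Section \ref{sec:two} introduces Freud's equation and the two expansions. Section \ref{sec:join} states the two lemmas and deduces the theorem. Section \ref{sec:closed} recovers the closed forms of the $z_g$, and Section \ref{sec:concl} comments on the scope of the argument. The lemmas are proved in Appendices \ref{app:approx} and \ref{app:stab}. Appendix \ref{app:maps}, which is not needed for the theorem, rederives the rational form and the combinatorial meaning of the $z_g$.

\section{The Freud Orbit and its Expansions}
\label{sec:two}

\subsection{Recurrence Coefficients and Freud's Equation}
Fix an integer $\nu\ge2$. For $N>0$ and $r\ge0$, the orthonormal polynomials $p_n$ of the weight
\[
w(\lambda)=\exp\left[-N\left(\frac{\lambda^2}{2}+\frac{r\lambda^{2\nu}}{2\nu}\right)\right]
\]
satisfy $\lambda p_n=b_{n+1}p_{n+1}+b_np_{n-1}$, with $b_n>0$ for $n\ge1$. The sequence $x_{n,N,r}=b_n^2$ is the \textit{Freud orbit}. We write
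\[
\alpha=\frac nN,\qquad \gamma=\frac{r}{N^{\nu-1}},\qquad t=r\alpha^{\nu-1}=\gamma n^{\nu-1},\qquad \mu=\binom{2\nu-1}{\nu-1}.
\]
The substitution $\lambda\mapsto\lambda/\sqrt N$ changes the parameters $(N,r)$ into $(1,\gamma)$, so that
\begin{equation}\label{eq:scale}
x_{n,N,r}=\frac{y_n}{N},\qquad\text{where } y_n:=x_{n,1,\gamma}.
\end{equation}

Take the weight with parameters $(1,\gamma)$, and let $J$ be the matrix of multiplication by $\lambda$ in the basis $(p_k)_{k\ge0}$. Its nonzero entries are $J_{k-1,k}=J_{k,k-1}=\sqrt{y_k}$. Comparing leading coefficients gives $\int p_n'p_{n-1}w=n/\sqrt{y_n}$, and an integration by parts turns this into
\[
n=y_n+\gamma\sqrt{y_n}\,(J^{2\nu-1})_{n,n-1}.
\]
Let $\omega$ range over the closed walks on $\{0,1,2,\dots\}$ with $2\nu$ steps $\pm1$ and any starting point. Let $\omega_k$ be the number of steps of $\omega$ from $k-1$ to $k$, and set $y^\omega=\prod_k y_k^{\omega_k}$, a monomial of degree $\nu$. Then $\sqrt{y_n}\,(J^{2\nu-1})_{n,n-1}$ is the sum of $y^\omega$ over the walks whose first step goes from $n-1$ to $n$. By cyclic rotation, the first step may be replaced by any of the $2\nu$ steps. Averaging over this choice yields \textit{Freud's equation} in the form
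\begin{equation}\label{eq:freud}
F_n(y)=n\quad(n\ge1),\qquad\text{where } F_n(v):=v_n+\frac{\gamma}{2\nu}\sum_\omega\omega_n\,v^\omega .
\end{equation}
Note that $\omega_n\omega_k\ne0$ implies $|n-k|<\nu$. For $n\ge\nu$ the boundary at $0$ excludes no walk, so $\mu$ walks begin with the step from $n-1$ to $n$, and
\begin{equation}\label{eq:bulk}
F_n(v)=v_n+\gamma\sum_{\ell\in\Lambda}v_{n+\ell_1}\cdots v_{n+\ell_\nu}.
\end{equation}
Here $\Lambda$ is a list of $\mu$ integer vectors with $|\ell_i|<\nu$, independent of $n$. Reflecting the walks in \eqref{eq:freud} about height $n-\frac12$ shows that the sum is unchanged by $\ell\mapsto-\ell$. For $\nu=2$ we have $F_n(v)=v_n+\gamma v_n(v_{n-1}+v_n+v_{n+1})$, and \eqref{eq:freud} is the discrete Painlev\'e I equation.

\subsection{The Genus and Center Manifold Expansions}
These are, respectively, the asymptotic expansions as $n\to\infty$ of the form
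\begin{align}
x_{n,N,r}&\sim\alpha\sum_{g\ge0}\frac{z_g(t)}{n^{2g}} &&(\alpha \text{ and } r \text{ fixed}),\label{eq:genus}\\
x_{n,N,r}&\sim\sum_{k\ge-1}\frac{c_k(N,r)}{n^{k/\nu}} &&(N \text{ and } r>0 \text{ fixed}).\label{eq:center}
\end{align}
We will prove that both exist. Since the coefficients of an asymptotic expansion are unique, the $z_g$ and $c_k$ found below are those of \cite{ELT23}.

Ignoring the shifts in \eqref{eq:bulk} suggests the leading term. For real $n>0$, define $u=u(n)>0$, $z$, and $q$ by
\begin{equation}\label{eq:u}
n=u+\mu\gamma u^\nu,\qquad z=\frac un\in(0,1],\qquad q=\frac1{\nu-(\nu-1)z}\in\Big(\frac1\nu,1\Big].
\end{equation}
Then $z$ is the positive root of the \textit{string equation} $1=z+\mu tz^\nu$, so $z$ and $q$ depend only on $t$. Because $u(n)$ increases and $u(n)/n$ does not,
\begin{equation}\label{eq:slow}
\nu^{-1}\le u(k)/u(n)\le\nu\qquad\text{whenever } k,n\ge1 \text{ and } |k-n|\le\nu-1.
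\end{equation}

\begin{rem}
Unless stated otherwise, the constants implied by $\Oh$ and $\asymp$ depend on $\nu$ and on the order of approximation, but not on $n$ or $\gamma$.
\end{rem}

\section{Joining the Two Expansions}
\label{sec:join}

\subsection{Approximate Solutions}
The first lemma corrects $u$ so that it solves Freud's equation to any prescribed order.

\begin{lemma}\label{lem:approx}
There are polynomials $A_0=1,A_1,A_2,\dots$, depending only on $\nu$, such that for each $m\ge0$ the sequence
\[
v_n=u\sum_{g=0}^m\frac{A_g(q)}{n^{2g}}
\]
satisfies $F_n(v)=n\big(1+\Oh(n^{-2m-2})\big)$ for $n\ge\nu$.
\end{lemma}
\noindent The proof, by Taylor's formula, is in Appendix \ref{app:approx}.

\subsection{Stability of the Freud Orbit}
The second lemma says that the relative error in a solution is at most of the order of the relative error in the equation.

\begin{lemma}\label{lem:stab}
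Let $p>0$, and let $v$ be a positive sequence with $v_n\asymp u(n)$ and $F_n(v)=n\big(1+\Oh(n^{-p})\big)$ for $n\ge1$. Then $y_n=v_n\big(1+\Oh(n^{-p})\big)$ for $n\ge1$. The last constant depends only on $\nu$, $p$, and the constants in the hypotheses.
\end{lemma}
\noindent This is proved in Appendix \ref{app:stab}. Together, the lemmas give the genus expansion with no restriction on the parameters.

\begin{proposition}\label{prop:uniform}
Set $z_g(t)=zA_g(q)$, so that $z_0=z$. For each $m\ge0$, and uniformly in $n\ge1$, $N>0$, and $r\ge0$,
\begin{equation}\label{eq:uniform}
x_{n,N,r}=\alpha\left(\sum_{g=0}^m\frac{z_g(t)}{n^{2g}}+\Oh\Big(\frac{z_0(t)}{n^{2m+2}}\Big)\right).
\end{equation}
\end{proposition}

\begin{proof}
Take $v$ from Lemma \ref{lem:approx}. By \eqref{eq:scale}, the claim is that $y_n=v_n+\Oh(un^{-2m-2})$. As $q$ is bounded, there is an $n_0$, independent of $\gamma$, such that $u/2\le v_n\le2u$ for $n\ge n_0$. Replace $v_n$ by $u(n)$ for $n<n_0$. This leaves $F_n(v)$ unchanged for $n\ge n_0+\nu$, while $F_n(v)=\Oh(u+\gamma u^\nu)=\Oh(n)$ for the remaining $n$. Lemma \ref{lem:stab} therefore applies with $p=2m+2$, and gives the claim for $n\ge n_0$. For $n<n_0$ it gives $y_n=\Oh(u)$, which is all that is claimed there.
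\end{proof}

\subsection{Equivalence of the Expansions}
Let $\gamma>0$ and $\tau=t^{-1/\nu}=\gamma^{-1/\nu}n^{-(\nu-1)/\nu}$. The string equation reads
\begin{equation}\label{eq:tau}
\tau=\tau(z)=z\Big(\frac{\mu}{1-z}\Big)^{1/\nu}.
\end{equation}
This is an analytic bijection from $[0,1)$ to $[0,\infty)$ with positive derivative. Hence each $z_g=zA_g(q)$ is an analytic function of $\tau\in[0,\infty)$ that vanishes at $0$. Write its Taylor series at $0$ as $\sum_{i\ge1}a_{i,g}\tau^i$. The partial sums of the genus expansion in the gauge $n^{-1/\nu}$ are then
\begin{equation}\label{eq:G}
\mathcal G^{(d)}=\alpha\sum_{\substack{i\ge1,\ g\ge0\\ (\nu-1)i+2\nu g\le d}}\frac{a_{i,g}\,\gamma^{-i/\nu}}{n^{2g+(\nu-1)i/\nu}}.
\end{equation}
These are the sums $\mathcal G^{(d)}$ of \cite{ELT23}, where $a_{i,g}\gamma^{-i/\nu}$ is denoted by $a_{(\nu-1)i,g,\nu}(\gamma)$.

\begin{theorem}\label{thm:main}
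For all $N,r>0$ the center manifold expansion \eqref{eq:center} exists, and
\begin{equation}\label{eq:ck}
c_k(N,r)=\frac1N\sum_{\substack{i\ge1,\ g\ge0\\ (\nu-1)i+2\nu g=k+\nu}}a_{i,g}\,\gamma^{-i/\nu}.
\end{equation}
It is equivalent to the genus expansion: if $\alpha,\xi>0$ and $\gamma=\alpha^{\nu-1}/\xi$, then for all $m\ge-1$ and $n\ge1$,
\begin{equation}\label{eq:main}
\sum_{k=-1}^m\frac{c_k(\frac1\alpha,\frac1\xi)}{n^{1+k/\nu}}=\mathcal G^{(m+\nu)}
\qquad\text{and}\qquad
\Big|x_{n,\frac n\alpha,\frac{n^{\nu-1}}\xi}-\mathcal G^{(m+\nu)}\Big|\le\frac{K\alpha}{n^{(m+1+\nu)/\nu}},
\end{equation}
where $K$ depends only on $\nu$, $m$, and a positive lower bound for $\gamma$.
\end{theorem}

\begin{proof}
Let $d=m+\nu$ and $\gamma\ge\gamma_0>0$, so that $\tau$ is bounded. In this proof constants may depend on $\gamma_0$. Use \eqref{eq:uniform} with the sum running up to $g=d$, and replace each $z_g$ by its Taylor polynomial of degree $d$ in $\tau$. Inside the parentheses, all the remainders, and all the monomials that do not occur in \eqref{eq:G}, are $\Oh(n^{-(d+1)/\nu})$. Thus
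\begin{equation}\label{eq:one}
x_{n,N,r}=\mathcal G^{(d)}+\Oh\big(\alpha\,n^{-(d+1)/\nu}\big)\qquad\text{for all $n,N,r$ with }\gamma\ge\gamma_0.
\end{equation}
With $N$ and $r$ fixed and $\alpha=n/N$, this is \eqref{eq:center} with the coefficients \eqref{eq:ck}. With $(N,r)=(n/\alpha,n^{\nu-1}/\xi)$, it is the inequality in \eqref{eq:main}. Finally, the pair $(N,r)=(1/\alpha,1/\xi)$ also has $r/N^{\nu-1}=\alpha^{\nu-1}/\xi$, so inserting \eqref{eq:ck} in the sum in \eqref{eq:main} gives \eqref{eq:G}.
\end{proof}

\begin{rem}
Theorems 3.7 and C.2 of \cite{ELT23} bound the difference of the two partial sums in \eqref{eq:main} by a multiple of $n^{-(m+1+\nu)/\nu}$, for $\alpha$ near $1$ and $\xi$ bounded above and away from $0$. Theorem \ref{thm:main} contains these statements, as well as the error bounds for $x_n$ in Lemmas A.5 and C.1 of that paper, and it allows any $\alpha>0$.
\end{rem}

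\section{Closed Forms for the Generating Functions}
\label{sec:closed}

\subsection{Recovering $z_g$ from Finitely Many $c_k$}
The application to maps rests on two known properties of the $z_g$. Appendix \ref{app:maps} derives both from the construction of the $A_g$, so that the application is also independent of Riemann-Hilbert analysis.

\begin{proposition}\label{prop:known}
{\rm(a)} \cite{Er} For $g\ge1$ there is a polynomial $P_{3g-2}$ of degree at most $3g-2$ such that
\[
z_g=\frac{z_0(z_0-1)P_{3g-2}(z_0)}{(\nu-(\nu-1)z_0)^{5g-1}}.
\]
{\rm(b)} \cite{EMP} Near $t=0$ we have $z_g(t)=\sum_{j\ge0}\kappa^{(g)}_j\,(-t/2\nu)^j/j!$, where $\kappa_j^{(g)}$ counts the labeled 2-legged $g$-maps with $j$ vertices of valence $2\nu$.
\end{proposition}

\begin{cor}\label{cor:finite}
For $g\ge1$, the function $z_g$ is determined by the $c_k$ with $k\le5g\nu-2\nu-3g+1$. Explicitly, $a_{i,g}$ is the coefficient of $\gamma^{-i/\nu}$ in $c_{(\nu-1)i+(2g-1)\nu}(1,\gamma)$, and $P_{3g-2}$ is the Taylor polynomial of degree $3g-2$ at $z=0$ of
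\begin{equation}\label{eq:P}
\frac{(\nu-(\nu-1)z)^{5g-1}}{z(z-1)}\sum_{i=1}^{3g-1}a_{i,g}\,\tau(z)^i .
\end{equation}
\end{cor}

\begin{proof}
The terms of \eqref{eq:ck} carry distinct powers of $\gamma$, which identifies $a_{i,g}$. By \eqref{eq:tau}, the sum in \eqref{eq:P} equals $z_g+\Oh(z^{3g})$ as $z\to0$, so \eqref{eq:P} equals $P_{3g-2}(z)+\Oh(z^{3g-1})$. The largest index used is $k=(\nu-1)(3g-1)+(2g-1)\nu=5g\nu-2\nu-3g+1$.
\end{proof}

\subsection{Agreement with Known Formulas}
The bound on $k$ in Corollary \ref{cor:finite} is the one found in \cite{ELT23}, and \eqref{eq:P} solves the triangular system used there. As an illustration, take $\nu=2$. The coefficients
\[
c_3(1,\gamma)=\frac{\gamma^{-1/2}}{24\sqrt3}-\frac{\gamma^{-5/2}}{1152\sqrt3},\qquad c_4(1,\gamma)=-\frac{\gamma^{-1}}{144}
\]
listed in that paper give $a_{1,1}\tau+a_{2,1}\tau^2=z/24+\Oh(z^3)$, whence $P_1(z)=\frac23(z-1)$. Independently, the recursion \eqref{eq:rec} below gives $A_1=\frac23q^2(q-1)^2$ and $A_2=\frac{14}9q^4(q-1)^4(14q-9)$, that is,
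\[
z_1=\frac{2z_0(z_0-1)^2}{3(2-z_0)^4},\qquad z_2=\frac{14z_0(z_0-1)^4(9z_0-4)}{9(2-z_0)^9}.
\]
Both formulas agree with \cite[Section 4]{ELT23}.

\section{Conclusions}
\label{sec:concl}

After the change of variables \eqref{eq:scale}, the Freud orbit depends only on $n$ and $\gamma$. The genus expansion describes it along the curves on which $\gamma n^{\nu-1}$ is constant, and the center manifold expansion along the lines on which $\gamma$ is constant. An estimate that is uniform in $\gamma$ covers both, and convexity supplies such an estimate.

The argument depends on the positivity of the coefficients in \eqref{eq:freud}. It says nothing about negative or complex $r$, where Riemann-Hilbert methods give more, or about odd valence. Neither case is part of the comparison theorem of \cite{ELT23}.

\appendix

\section{Construction of the Approximate Solutions}
\label{app:approx}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
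Treat $n$ as a real variable, with $\gamma$ fixed. Differentiating \eqref{eq:u} gives, in turn, $nu'=qu$, $nz'=z(q-1)$, and $nq'=q(q-1)(\nu q-1)$. So for any polynomial $A$,
\begin{equation}\label{eq:D}
\frac{d}{dn}\,\frac{uA(q)}{n^k}=\frac{u\,(D_kA)(q)}{n^{k+1}},\qquad\text{where } D_kA=(q-k)A+q(q-1)(\nu q-1)\frac{dA}{dq}.
\end{equation}
Given polynomials $A_0=1,A_1,\dots$, put $A_{h,0}=A_h$ and $A_{h,j+1}=D_{2h+j}A_{h,j}$. The $j$th derivative of $un^{-2h}A_h(q)$ is then $un^{-2h-j}A_{h,j}(q)$. Define the formal power series
\[
S_l=\sum_{h,j\ge0}\frac{l^j}{j!}A_{h,j}(q)\,\varepsilon^{2h+j}\quad(l\in\mathbb Z),\qquad
W=\frac1\mu\sum_{\ell\in\Lambda}S_{\ell_1}\cdots S_{\ell_\nu},
\]
and let $[\,\cdot\,]$ denote the sum of the terms of degree less than $2m+2$, evaluated at $\varepsilon=1/n$. For $n\ge\nu$ and $|l|<\nu$, Taylor's formula gives $v_{n+l}/u(n)=[S_l]+\Oh(n^{-2m-2})$. The remainder is uniform in $\gamma$ by \eqref{eq:slow} and the boundedness of $q$. Since $u/n=z$ and $\mu\gamma u^\nu/n=1-z$, Equation \eqref{eq:bulk} becomes
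\[
F_n(v)/n=[zS_0+(1-z)W]+\Oh(n^{-2m-2}).
\]
It remains to choose the $A_g$ so that
\begin{equation}\label{eq:formal}
zS_0+(1-z)W=1 .
\end{equation}
Changing $\varepsilon$ to $-\varepsilon$ changes $S_l$ to $S_{-l}$, so $W$ is even in $\varepsilon$ by the reflection symmetry of \eqref{eq:bulk}. Thus
\[
W=1+\sum_{g\ge1}(\nu A_g+B_g)\,\varepsilon^{2g},
\]
where $B_g$ is a polynomial in $q$ built from the $A_{h,j}$ with $h<g$. For $g\ge1$, the coefficient of $\varepsilon^{2g}$ on the left of \eqref{eq:formal} is $A_g/q+(1-z)B_g$. As $q(z-1)=(q-1)/(\nu-1)$, it vanishes if we define recursively
\begin{equation}\label{eq:rec}
A_g=\frac{q-1}{\nu-1}\,B_g ,
\end{equation}
which is again a polynomial in $q$.
\end{proof}

\section{Convexity and Stability}
\label{app:stab}

By \eqref{eq:freud}, $F_n(v)$ is the derivative with respect to $\log v_n$ of the formal sum $\sum_kv_k+\frac\gamma{2\nu}\sum_\omega v^\omega$, each term of which is convex in the variables $\log v_k$. The matrix $H$ below is an average of the Hessian of this sum.

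\begin{proof}[Proof of Lemma \ref{lem:stab}]
\underline{Size of $y_n$}. The two walks that oscillate between $n-1$ and $n$ contribute $\gamma y_n^\nu$ to $F_n(y)$. Hence $y_n+\gamma y_n^\nu\le n\le\mu u+\gamma(\mu u)^\nu$, and so $y_n\le\mu u(n)$. Every monomial of $F_n(y)$ contains a factor $y_n$. Bounding the other factors by what was just proved and \eqref{eq:slow}, we get $n=y_n\,\Oh(1+\gamma u^{\nu-1})=y_n\,\Oh(n/u)$. Therefore $y_n\asymp u(n)$, and $d_n:=\log(v_n/y_n)$ is $\Oh(1)$. We must show that $d_n=\Oh(n^{-p})$.

\smallskip
\noindent\underline{A linear equation for $d$}. By the mean value theorem for the exponential,
\[
v_n-y_n=\rho_nd_n,\qquad v^\omega-y^\omega=\rho_\omega\sum_k\omega_kd_k,
\]
where $\rho_n$ lies between $v_n$ and $y_n$, and $\rho_\omega$ lies between $v^\omega$ and $y^\omega$. In particular $\rho_n\asymp u(n)$, and $\rho_\omega\asymp u(n)^\nu$ whenever $\omega_n\ne0$. Subtracting $F_n(y)=n$ from $F_n(v)$ gives the exact relation
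\begin{equation}\label{eq:H}
F_n(v)-n=\sum_kH_{nk}d_k,\qquad H_{nk}=\rho_n\delta_{nk}+\frac\gamma{2\nu}\sum_\omega\rho_\omega\,\omega_n\omega_k .
\end{equation}
The matrix $H$ is symmetric, vanishes for $|n-k|\ge\nu$, and has entries $H_{nk}=\Oh(u(n)+\gamma u(n)^\nu)=\Oh(n)$. For a finitely supported real sequence $\phi$,
\[
\sum_{n,k}H_{nk}\phi_n\phi_k=\sum_n\rho_n\phi_n^2+\frac\gamma{2\nu}\sum_\omega\rho_\omega\Big(\sum_k\omega_k\phi_k\Big)^2\ge c\sum_nn\,\phi_n^2 .
\]
To get the inequality, keep only the oscillating walks and use $u+\gamma u^\nu\ge n/\mu$. It follows that the band matrix $\widehat H_{nk}=H_{nk}/\sqrt{nk}$ satisfies $cI\le\widehat H\le CI$ on $\ell^2$, with constants $0<c<C$ independent of $\gamma$. So $T=I-\widehat H/C$ has norm at most $\theta:=1-c/C<1$.

\smallskip
\noindent\underline{Iteration}. Put $e_n=\sqrt n\,d_n=\Oh(n^{1/2})$ and $f_n=(F_n(v)-n)/(C\sqrt n)=\Oh(n^{1/2-p})$. Then \eqref{eq:H} reads $e=f+Te$. A band matrix acts on arbitrary sequences by finite sums, so for every $L\ge0$,
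\[
e=\sum_{0\le j<L}T^jf+T^Le .
\]
The entries in row $n$ of $T^j$ are at most $\theta^j$ in absolute value, and they vanish outside the columns $k$ with $|k-n|\le\nu j$. Take $L=\lfloor n/(2\nu)\rfloor$, so that all the columns involved lie in $[n/2,3n/2]$. Then
\[
|e_n|\le\Oh(n^{1/2-p})\sum_{j\ge0}(2\nu j+1)\theta^j+\Oh(n^{3/2}\theta^L)=\Oh(n^{1/2-p}),
\]
which is the required bound on $d_n$.
\end{proof}

\section{Rational Form and Combinatorial Meaning of the $z_g$}
\label{app:maps}

Part (a) of Proposition \ref{prop:known} is a count of degrees in \eqref{eq:rec}. A similar induction on string equations is carried out for triangulations in \cite{GXYZ}. Part (b) is the argument of \cite{BIZ}, read in formal power series.

\begin{proof}[Proof of Proposition \ref{prop:known}(a)]
We show by induction on $g\ge1$ that $B_g$ is divisible by $q^{2g}$ and has degree at most $5g-2$. By \eqref{eq:D}, $D_k$ raises degrees by at most $2$ and sends multiples of $q^k$ to multiples of $q^{k+1}$. Also $A_{0,1}=q$. The induction hypothesis and \eqref{eq:rec} thus show that, for $h<g$ and $(h,j)\ne(0,0)$, the polynomial $A_{h,j}$ is divisible by $q^{2h+j}$ and has degree at most $5h+2j-1$.

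Now $B_g$ is a linear combination of products $A_{h_1,j_1}\cdots A_{h_s,j_s}$ of such polynomials, with $\sum(2h_i+j_i)=2g$. Each product is divisible by $q^{2g}$ and has degree at most $5g-s-\frac12\sum j_i$. This is at most $5g-2$, because $s=1$ forces $j_1\ge2$. The induction is complete.

By \eqref{eq:rec}, $z_g=z(z-1)\,qB_g(q)$. Since $qB_g$ is a combination of $q^{2g+1},\dots,q^{5g-1}$, it equals $q^{5g-1}$ times a polynomial of degree at most $3g-2$ in $1/q=\nu-(\nu-1)z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:known}(b)]
Let $M$ be an $n\times n$ Hermitian matrix with density proportional to $\exp\big(-\Tr(M^2/2+\gamma M^{2\nu}/2\nu)\big)$. We use two standard facts, both for fixed $n$. First, the eigenvalues of $M$ form a determinantal process whose kernel projects onto the span of $p_0,\dots,p_{n-1}$ \cite{Me}. Hence
\[
\operatorname{Var}(\Tr M)=\sum_{i<n}(J^2)_{ii}-\sum_{i,k<n}(J_{ik})^2=y_n .
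\]
Second, Wick's formula expands this variance as $\gamma\to0^+$ in connected 2-legged maps, with a factor $n$ for each face \cite{BIZ}, \cite[Chapter 3]{LZ}:
\[
\operatorname{Var}(\Tr M)\sim Y(n):=\sum_{j\ge0}\frac{(-\gamma/2\nu)^j}{j!}\sum_{g\ge0}\kappa^{(g)}_j\,n^{(\nu-1)j+1-2g}.
\]
Each inner sum is a polynomial in $n$. By \eqref{eq:bulk}, the identity of power series in $\gamma$
\[
Y(n)=n-\gamma\sum_{\ell\in\Lambda}Y(n+\ell_1)\cdots Y(n+\ell_\nu)
\]
holds for all integers $n\ge\nu$, and hence for an indeterminate $n$. This equation has only one solution in $\mathbb R((1/n))[[\gamma]]$, where shifts act by Taylor's series, because it expresses each coefficient in $\gamma$ through the earlier ones. Equation \eqref{eq:formal} says that $\sum_gn^{1-2g}z_g(\gamma n^{\nu-1})$, with each $z_g$ expanded at $t=0$, is also a solution. Equating the coefficients of the two solutions proves (b).
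\end{proof}

\begin{thebibliography}{GXYZ26}

\bibitem[APS01]{APS}
S. Albeverio, L. Pastur, and M. Shcherbina, {\em On the $1/n$ expansion for some unitary invariant ensembles of random matrices}, Commun. Math. Phys. {\bf 224}, 271-305 (2001).

\bibitem[BG13]{BG}
G. Borot and A. Guionnet, {\em Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Commun. Math. Phys. {\bf 317}, 447-483 (2013).

\bibitem[BGH26]{BGH}
A. Barhoumi, R. Gharakhloo, and N. Hayford, {\em Universal asymptotics and exact enumeration of Eulerian maps}, arXiv:2607.14342 (2026).

\bibitem[BI05]{BI}
P. Bleher and A. Its, {\em Asymptotics of the partition function of a random matrix model}, Ann. Inst. Fourier {\bf 55}, 1943-2000 (2005).

\bibitem[BIZ80]{BIZ}
D. Bessis, C. Itzykson, and J. B. Zuber, {\em Quantum field theory techniques in graphical enumeration}, Adv. Appl. Math. {\bf 1}, 109-157 (1980).

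\bibitem[BMN88]{BMN}
W. C. Bauldry, A. M\'at\'e, and P. Nevai, {\em Asymptotics for solutions of systems of smooth recurrence equations}, Pacific J. Math. {\bf 133}, 209-227 (1988).

\bibitem[CFJ26]{CFJ}
P. A. Clarkson, A. Fradi, and K. Jordaan, {\em On the asymptotic expansion of the recurrence coefficients for generalized Freud weights}, arXiv:2612.11113 (2026).

\bibitem[Da04]{Da}
S. B. Damelin, {\em Asymptotics of recurrence coefficients for orthonormal polynomials on the line---Magnus's method revisited}, Math. Comp. {\bf 73}, 191-209 (2004).

\bibitem[DMS84]{DMS}
S. Demko, W. F. Moss, and P. W. Smith, {\em Decay rates for inverses of band matrices}, Math. Comp. {\bf 43}, 491-499 (1984).

\bibitem[ELT22]{ELT22}
N. Ercolani, J. Lega, and B. Tippings, {\em Dynamics of nonpolar solutions to the discrete Painlev\'e I equation}, SIAM J. Appl. Dyn. Syst. {\bf 21}, 1322-1351 (2022).

\bibitem[ELT23]{ELT23}
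N. Ercolani, J. Lega, and B. Tippings, {\em Multiple scale asymptotics of map enumeration}, Nonlinearity {\bf 36}, 1663-1698 (2023); arXiv:2210.00668.

\bibitem[ELT23b]{ELT23b}
N. Ercolani, J. Lega, and B. Tippings, {\em Map enumeration from a dynamical perspective}, arXiv:2308.06369 (2023).

\bibitem[EM03]{EM}
N. M. Ercolani and K. D. T.-R. McLaughlin, {\em Asymptotics of the partition function for random matrices via Riemann-Hilbert techniques, and applications to graphical enumeration}, Int. Math. Res. Not. {\bf 2003}, no. 14, 755-820 (2003).

\bibitem[EMP08]{EMP}
N. M. Ercolani, K. D. T.-R. McLaughlin, and V. U. Pierce, {\em Random matrices, graphical enumeration and the continuum limit of Toda lattices}, Commun. Math. Phys. {\bf 278}, 31-81 (2008).

\bibitem[Er11]{Er}
N. M. Ercolani, {\em Caustics, counting maps and semi-classical asymptotics}, Nonlinearity {\bf 24}, 481-526 (2011).

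\bibitem[Fr76]{Fr}
G. Freud, {\em On the coefficients in the recursion formulae of orthogonal polynomials}, Proc. Roy. Irish Acad. A {\bf 76}, 1-6 (1976).

\bibitem[GL25]{GL}
R. Gharakhloo and T. Lasic Latimer, {\em Explicit enumeration and large-valence asymptotics of even-valent maps}, arXiv:2505.01633 (2025).

\bibitem[GXYZ26]{GXYZ}
E. Garcia-Failde, J. Xu, D. Yang, and D. Zagier, {\em On enumeration of $b$-angulations of surfaces from an integrability perspective}, arXiv:2604.26354 (2026).

\bibitem[LZ04]{LZ}
S. K. Lando and A. K. Zvonkin, {\em Graphs on Surfaces and Their Applications}, Springer, 2004.

\bibitem[Ma85]{Ma85}
A. P. Magnus, {\em A proof of Freud's conjecture about the orthogonal polynomials related to $|x|^\rho\exp(-x^{2m})$, for integer $m$}, in Orthogonal Polynomials and Applications, Lecture Notes in Math. {\bf 1171}, 362-372, Springer, 1985.

\bibitem[Ma86]{Ma86}
A. P. Magnus, {\em On Freud's equations for exponential weights}, J. Approx. Theory {\bf 46}, 65-99 (1986).

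\bibitem[Me04]{Me}
M. L. Mehta, {\em Random Matrices}, third edition, Elsevier, 2004.

\bibitem[MNZ85]{MNZ}
A. M\'at\'e, P. Nevai, and T. Zaslavsky, {\em Asymptotic expansions of ratios of coefficients of orthogonal polynomials with exponential weights}, Trans. Amer. Math. Soc. {\bf 287}, 495-505 (1985).

\bibitem[Sh05]{Sh}
M. Shcherbina, {\em Double scaling limit for matrix models with non analytic potentials}, arXiv:cond-mat/0511161 (2005).

\bibitem[Tu68]{Tu}
W. T. Tutte, {\em On the enumeration of planar maps}, Bull. Amer. Math. Soc. {\bf 74}, 64-74 (1968).

\end{thebibliography}
\end{document}
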